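# A short proof of the quasi-particle basis theorem and the fermionic character formula in type $A_{2l}^{(2)}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Takenaka constructed a quasi-particle basis of the standard module $L(k\Lambda_0)$ of type $A_{2l}^{(2)}$ and deduced the fermionic character formula conjectured by Hatayama, Kuniba, Okado, Takagi and Tsuboi. We give a short proof for all $l$ and $k$, with the same basis. It uses the level one vertex operator construction and elementary properties of symmetric polynomials. It also gives the bases and characters of the principal subspace and the parafermionic space.

## 1. Introduction

**Known results.** Fermionic formulas for standard modules go back to Lepowsky and Primc [LP]. Feigin and Stoyanovsky [FS] introduced the principal subspace $W\subset L=L(k\Lambda_0)$, and Georgiev [G1, G2] constructed quasi-particle bases. Butorac, Kožić and Primc [BKP] completed the untwisted types. Butorac and Sadowski [BS] and Okado and Takenaka [OT] treated the twisted types other than $A_{2l}^{(2)}$.

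In type $A_{2l}^{(2)}$, the level one principal subspace was described in [CLM, CMP]. Takenaka [T] found bases of $W$ and $L$ at every level, and so proved this case of [HKOTT, Conjecture 5.3]. His is the only proof known to us. It has four steps, parts of which are referred to parallel arguments in [G1, BS, BKP, OT].

1. *Spanning for $W$.* Sort the colours, derive straightening relations by inverting a matrix of binomial coefficients, and run successive inductions on monomials.
2. *Independence for $W$.* Project to tensor factors and remove the quasi-particles one at a time, using Li's $\Delta$-operators and lattice shifts. Check at each stage that the difference conditions survive.
3. *Spanning for $L$.* Use induction on an order defined by five clauses.
4. *Independence for $L$.* Repeat step 2 colour by colour.

**What is new.** The theorems below are Takenaka's, and our contribution is the proof. We write the generating series of quasi-particle monomials in closed form and isolate its lowest term. The difference conditions then describe the leading monomials of one explicit product times symmetric polynomials.

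As a result, steps 1 and 2 both follow from one triangularity statement, (8) below. Step 3 becomes an induction on one integer, and step 4 a linear change of variables. There are no straightening relations, $\Delta$-operators or intertwining operators. In contrast with the functional method as developed for untwisted type $A$ in [FS, AKS], we also need no defining relations for $W$, no description of its full dual space, and no semi-infinite limit.

**Credit for ideas.** Restricting matrix coefficients to diagonals, and the double zero in Lemma 5, come from the functional method [FS, AKS]. Projection to weight spaces of the tensor factors is due to Georgiev [G1]. Vertex operators are used to produce all symmetric polynomials in [FJMMT]. The identities (10) go back to [LP, P], and the shape of the basis of $L$ to [BKP].

We use no result proved in [T]. Section 7 translates our notation into that of [T].

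## 2. Setting and statement

### Level one

Fix $l,k\ge1$. The *colours* $i,j$ run over $1,\dots,l$. Let $C$ be the Cartan matrix of type $A_l$, and put
$$T_{ij}(m)=C_{ij}-(-1)^m\delta_{il}\delta_{jl}\quad(m\in\mathbb Z),\qquad T_{ij}=T_{ij}(0).$$
These matrices are positive definite. Let $Q=\bigoplus_i\mathbb Z\alpha_i$ with $(\alpha_i|\alpha_j)=T_{ij}$. Let $\mathbb C\{Q\}$ be the algebra generated by $e_1^{\pm1},\dots,e_l^{\pm1}$ with $e_ie_j=(-1)^{C_{ij}}e_je_i$. It has the basis $e_\mu=e_1^{\mu_1}\cdots e_l^{\mu_l}$, $\mu\in Q$. Set
$$V=\mathbb C[\,h_i(-m):1\le i\le l,\ m\ge1\,]\otimes\mathbb C\{Q\}.$$
The vector $h_{i_1}(-m_1)\cdots h_{i_r}(-m_r)e_\mu$ has *weight* $\mu$ and *energy* $\sum m_a+\frac12(\mu|\mu)$.

The operator $h_i(0)$ acts in weight $\mu$ by $(\alpha_i|\mu)$. For $m>0$, the operator $h_i(m)$ is the derivation $m\sum_jT_{ij}(m)\,\partial/\partial h_j(-m)$. Put
$$E_i(t)=\exp\sum_{m>0}\frac{h_i(-m)}m t^m,\qquad K_i(t)=\exp\Big(-\sum_{m>0}\frac{h_i(m)}m t^{-m}\Big)\,e_i\,t^{h_i(0)},$$
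$$X_i(t)=E_i(t)K_i(t),\qquad X_i^-(t)=E_i(t)^{-1}K_i(t)^{-1}.\tag{1}$$

Let $\hat{\mathfrak g}$ be the affine Lie algebra of type $A_{2l}^{(2)}$. As in [CLM, CMP, T], it is the affinization of $\mathfrak{sl}_{2l+1}=\mathfrak n_-\oplus\mathfrak h\oplus\mathfrak n_+$ twisted by an order four lift of the diagram automorphism. We quote the classical construction of its basic module.

**Vertex operator construction** ([L, Theorem 9.1]; see [CLM, CMP] for this case). *The space $V$ is the $\hat{\mathfrak g}$-module $L(\Lambda_0)$, with highest weight vector $1$. The twisted loop algebra of $\mathfrak h$ acts by the span of the $h_i(m)$. The twisted loop algebras of $\mathfrak n_+$ and $\mathfrak n_-$ act by the Lie algebras generated by the coefficients of the $X_i(t)$ and of the $X_i^-(t)$, respectively.*

### Level $k$

On $V^{\otimes k}$, a superscript $(s)$ denotes action in the $s$-th factor. Put
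$$h_i(m)=\sum_s h_i^{(s)}(m),\qquad x_i(t)=\sum_sX_i^{(s)}(t),\qquad x_i^-(t)=\sum_sX_i^{-(s)}(t),$$
and let $e_\mu$, $E_i(t)$, $K_i(t)$ act by their $k$-th tensor powers. Weight and energy are additive over the factors.

Let $v_0=1^{\otimes k}$. The module $L=U(\hat{\mathfrak g})v_0$ is integrable of highest weight $k\Lambda_0$, so it is the irreducible module $L(k\Lambda_0)$ [K, Corollary 10.4]. The *principal subspace* $W$ is generated from $v_0$ by the coefficients of the $x_i(t)$.

The *quasi-particle* of colour $i$ and *charge* $n$ is
$$x_{i,n}(t)=\sum_{S\subset\{1,\dots,k\},\ |S|=n}\ \prod_{s\in S}X_i^{(s)}(t).\tag{2}$$
This is the usual $x_i(t)^n/n!$, because $X_i(t)^2=0$. Products at coincident points are understood as values of rational matrix coefficients, as in Lemma 3 below.

A *list* is a sequence $\lambda=((i_1,n_1),\dots,(i_r,n_r))$ of *particles*, with $r\ge0$ and $1\le n_a\le k$. Its weight is $\operatorname{wt}\lambda=\sum n_a\alpha_{i_a}$. Put
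$$\Phi_\lambda=x_{i_r,n_r}(t_r)\cdots x_{i_1,n_1}(t_1)\,v_0 .$$
The list is *ordered* if $i_1\le\dots\le i_r$, and $n_a\ge n_{a+1}$ whenever $i_a=i_{a+1}$. A *block* of an ordered list is a maximal run of equal particles. A *rigging* is a vector $\rho\in\mathbb Z_{\ge0}^r$ that is weakly increasing on each block. For an ordered list $\lambda$ and a rigging $\rho$, define
$$v_{\lambda,\rho}=\text{the coefficient of }t^{d+\rho}\text{ in }\Phi_\lambda,\qquad d_a=\sum_{b<a}T_{i_ai_b}\min(n_a,n_b).\tag{3}$$

**Theorem 1.**

(a) *The vectors $v_{\lambda,\rho}$ form a basis of $W$.*

(b) *The vectors $e_\mu\,h\,v_{\lambda,\rho}$ form a basis of $L$, where $\mu\in Q$, $h$ is a monomial in the $h_i(-m)$ with $m\ge1$, and all charges of $\lambda$ are less than $k$.*

In characters, $q$ records energy and $y$ records weight. Let $\mathcal P$ be the set of arrays $p=(p_{i,n})_{1\le i\le l,\,1\le n\le k}$ of nonnegative integers. Let $\mathcal P'$ consist of those with all $p_{i,k}=0$. With $(q)_m=\prod_{c=1}^m(1-q^c)$, put
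$$(q)_p=\prod_{i,n}(q)_{p_{i,n}},\qquad \beta(p)=\sum_{i,n}n\,p_{i,n}\alpha_i,\qquad B(p)=\tfrac12\sum_{i,j,n,n'}T_{ij}\min(n,n')\,p_{i,n}p_{j,n'},$$
$$D(p)=B(p)-\frac{(\beta(p)|\beta(p))}{2k}=\tfrac12\sum_{i,j,n,n'}T_{ij}\Big(\min(n,n')-\frac{nn'}k\Big)p_{i,n}p_{j,n'}.$$

**Corollary 2.** *We have*
$$\operatorname{ch}W=\sum_{p\in\mathcal P}\frac{q^{B(p)}y^{\beta(p)}}{(q)_p},\qquad 
\operatorname{ch}L=\frac1{(q)_\infty^{\,l}}\sum_{\eta\in Q}q^{(\eta|\eta)/2k}\,y^\eta\sum_{\substack{p\in\mathcal P'\\ \beta(p)\in\eta+kQ}}\frac{q^{D(p)}}{(q)_p}.$$

## 3. The series $\Phi_\lambda$

### A closed formula

Moving the exponential in $K_i(t)$ and the operator $t^{h_i(0)}$ to the right of $E_j(u)e_j$ on $V$ produces the factor
$$f_{ij}(t,u)=t^{T_{ij}}\exp\Big(-\sum_{m>0}\frac{T_{ij}(m)}m\frac{u^m}{t^m}\Big)=\frac{(t-u)^{C_{ij}}}{(t+u)^{\delta_{il}\delta_{jl}}},\tag{4}$$
expanded in powers of $u/t$. Write $e_i^S=\prod_{s\in S}e_i^{(s)}$. Applying (4) in each tensor factor gives
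$$\Phi_\lambda=\sum_{\substack{S_1,\dots,S_r\\|S_a|=n_a}}\ \prod_{a>b}f_{i_ai_b}(t_a,t_b)^{|S_a\cap S_b|}\cdot\prod_a\prod_{s\in S_a}E_{i_a}^{(s)}(t_a)\ e_{i_r}^{S_r}\cdots e_{i_1}^{S_1}v_0.\tag{5}$$

By a *functional* we mean a linear form $\xi$ on $V^{\otimes k}$ that vanishes in all sufficiently large energies. Every subspace graded by energy is the common kernel of the functionals that kill it.

A functional turns each term of (5) into its product of $f$'s times a polynomial. So $\phi_\lambda=\xi(\Phi_\lambda)$ is the expansion of a rational function, with which we identify it. Its denominator is a product of factors $t_a+t_b$, and of factors $t_a-t_b$ with $i_a\ne i_b$. In particular, we may set any variables of the same colour equal.

**Lemma 3.**

(i) *Permuting the particles of $\lambda$, together with their variables, does not change $\phi_\lambda$.*

(ii) *Let $a\ne b$ and $i_a=i_b$. Setting $t_a=t_b$ in $\phi_\lambda$ gives $\binom{n_a+n_b}{n_a}\phi_{\lambda'}$, where $\lambda'$ is obtained by merging the two particles into one of charge $n_a+n_b$. If $n_a+n_b>k$, it gives $0$.*

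*Proof.* (i) When two neighbours are exchanged in (5), the signs in $f_{ij}(t,u)=(-1)^{C_{ij}}f_{ji}(u,t)$ and $e_ie_j=(-1)^{C_{ij}}e_je_i$ cancel.

(ii) By (i) we may assume that $a$ and $b$ are neighbours. Since $f_{ii}(t,t)=0$, only the terms with $S_a\cap S_b=\emptyset$ survive. They depend on $S_a$ and $S_b$ only through $S_a\cup S_b$. ∎

Thus every $\phi_\lambda$ is, up to a nonzero constant, a specialization of the function of a list with all charges $1$. A functional that kills $W$ therefore kills every $\Phi_\lambda$. Hence *all coefficients of all $\Phi_\lambda$ lie in $W$*.

### The lowest term

We order $\mathbb Z^r$, $Q=\mathbb Z^l$ and $Q^k$ lexicographically, comparing last entries first. These total orders are compatible with addition. The weights of the $k$ factors grade $V^{\otimes k}$ by $Q^k$, and we call this degree the *multiweight*.

In a term of (5), particle $a$ contributes $\alpha_{i_a}$ to the multiweight in each position of $S_a$. This contribution is smallest exactly when $S_a=\{1,\dots,n_a\}$. So (5) has a unique term $\bar\Phi_\lambda$ of lowest multiweight, and that multiweight is
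$$\sigma(\lambda)=(\sigma_1,\dots,\sigma_k),\qquad \sigma_s=\sum_{a:\,n_a\ge s}\alpha_{i_a}.$$
An ordered list is determined by $\sigma(\lambda)$. Explicitly,
$$\bar\Phi_\lambda=\pm\,\Delta_\lambda\,\exp\Big(\sum_{i,s}\sum_{m>0}\frac{h_i^{(s)}(-m)}m\,P_{i,s,m}\Big)\ e_{\sigma_1}\otimes\dots\otimes e_{\sigma_k},\tag{6}$$
where
$$\Delta_\lambda=\prod_{a>b}f_{i_ai_b}(t_a,t_b)^{\min(n_a,n_b)},\qquad P_{i,s,m}=\sum_{a:\ i_a=i,\ n_a\ge s}t_a^m.\tag{7}$$

For the rest of this section $\lambda$ is ordered. Let $R_\lambda$ be the ring of polynomials in $t_1,\dots,t_r$ that are symmetric in the variables of each block.

**Lemma 4.** *Every element of $\Delta_\lambda R_\lambda$ equals $\xi(\bar\Phi_\lambda)$ for some functional $\xi$.*

*Proof.* The $h_i^{(s)}(-m)$ are independent variables. Taking coefficients of monomials in them in (6), we obtain $\Delta_\lambda$ times any polynomial in the $P_{i,s,m}$. The differences $P_{i,s,m}-P_{i,s+1,m}$, with $P_{i,k+1,m}=0$, are the power sums of the blocks. These generate $R_\lambda$. ∎

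**Lemma 5.** *Let $\xi$ be a functional such that $\phi_{\lambda'}=0$ for all lists $\lambda'$ with $\operatorname{wt}\lambda'=\operatorname{wt}\lambda$ and $\sigma(\lambda')>\sigma(\lambda)$. Then $\phi_\lambda\in\Delta_\lambda R_\lambda$.*

*Proof.* Both $\phi_\lambda$ and $\Delta_\lambda$ are symmetric in each block, so it suffices to show that $\phi_\lambda/\Delta_\lambda$ is a polynomial.

In (5) we have $|S_a\cap S_b|\le\min(n_a,n_b)$. By (4), $(t-u)^{2\delta_{ij}}/f_{ij}(t,u)$ is a polynomial. Hence $\phi_\lambda/\Delta_\lambda$ can have poles only along hyperplanes $t_a=t_b$ with $i_a=i_b$. Fix such a pair, of colour $i$, labelled so that $n=n_a\le n_b=n'$. We must show that $\phi_\lambda$ vanishes to order at least $2n$ along $t_a=t_b$.

Split these two particles into particles of charge $1$, with variables $z_1,\dots,z_n$ and $u_1,\dots,u_{n'}$. The resulting function $G(z,u)$ is symmetric in these $n+n'$ variables. We claim that it vanishes on the diagonal
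$$z_1=u_1=\dots=u_{n'}.$$
If $n'=k$, this follows from Lemma 3(ii). Otherwise its restriction is a multiple of $\phi_{\lambda'}$, where $\lambda'$ replaces the charges $n,n'$ by $n'+1$ and $n-1$ ones. This replacement raises $\sigma_{n'+1}$ by $\alpha_i$ and leaves the later entries unchanged. So $\sigma(\lambda')>\sigma(\lambda)$ and $\phi_{\lambda'}=0$.

On this diagonal, the first derivatives of $G$ with respect to $z_1,u_1,\dots,u_{n'}$ are equal by symmetry. Their sum is the derivative along the diagonal, which is zero. So each of them is zero.

Therefore $G(z;t_b,\dots,t_b)$ has a double zero along $z_1=t_b$. By symmetry, its numerator is divisible by $\prod_{c=1}^n(z_c-t_b)^2$. Now set all $z_c=t_a$. This gives $n!\,n'!\,\phi_\lambda$, with numerator divisible by $(t_a-t_b)^{2n}$ and no factor $t_a-t_b$ in the denominator. ∎

## 4. Proof of Theorem 1(a)

Let $\lambda$ be ordered. For a rigging $\rho$, let $m_\rho$ be the sum of the distinct monomials obtained from $t^\rho$ by permuting variables within blocks. The $m_\rho$ form a basis of $R_\lambda$, and the largest monomial of $m_\rho$ is $t^\rho$. By (4), the largest monomial in the expansion of $\Delta_\lambda$ is $t^d$, with $d$ as in (3). Hence
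$$\Delta_\lambda m_\rho=t^{d+\rho}+\text{smaller monomials}.\tag{8}$$

**Spanning.** We saw that the $v_{\lambda,\rho}$ lie in $W$. Let $\xi$ be a functional that does not kill $W$, so that $\phi_\lambda\ne0$ for some list $\lambda$. Among the finitely many lists of that weight with $\phi_\lambda\neq0$, choose one with $\sigma(\lambda)$ maximal. By Lemma 3(i) we may take it ordered.

By Lemma 5, $\phi_\lambda$ is a finite sum $\sum_\rho c_\rho\Delta_\lambda m_\rho$. For the largest $\rho$ with $c_\rho\ne0$, (8) gives $\xi(v_{\lambda,\rho})=c_\rho\ne0$. So a functional that kills all the $v_{\lambda,\rho}$ kills $W$, and these vectors span $W$.

**Independence.** Let $\bar v_{\lambda,\rho}$ be the coefficient of $t^{d+\rho}$ in $\bar\Phi_\lambda$. Then $v_{\lambda,\rho}$ is $\bar v_{\lambda,\rho}$ plus terms of multiweight greater than $\sigma(\lambda)$.

By Lemma 4 and (8), for each $\rho$ there is a functional that takes the value $1$ on $\bar v_{\lambda,\rho}$ and kills $\bar v_{\lambda,\rho'}$ for all $\rho'>\rho$. Hence *for fixed $\lambda$ the vectors $\bar v_{\lambda,\rho}$ are linearly independent*.

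Suppose there is a nontrivial relation among the $v_{\lambda,\rho}$. Take the $\lambda$ occurring in it with smallest $\sigma(\lambda)$. The component of multiweight $\sigma(\lambda)$ is a nontrivial relation among the $\bar v_{\lambda,\rho}$ for this one $\lambda$, which is a contradiction. ∎

## 5. Proof of Theorem 1(b)

**Independence.** Let all charges of $\lambda$ be less than $k$. By (6), the $\bar v_{\lambda,\rho}$ involve only the variables $h_i^{(s)}(-m)$ with $s<k$. These variables, together with the sums $h_i(-m)=\sum_{s\le k}h_i^{(s)}(-m)$, are algebraically independent. So for fixed $\mu$ and $\lambda$, the vectors $e_\mu h\bar v_{\lambda,\rho}$ are linearly independent.

These vectors are the lowest components of the $e_\mu hv_{\lambda,\rho}$, and their multiweight is $\sigma(\lambda)+(\mu,\dots,\mu)$. Since $\sigma_k=0$, this multiweight determines $\mu$ and then $\lambda$. Taking the lowest multiweight in a relation, as in Section 4, proves independence.

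**Spanning.** The definitions give the following relations on $V^{\otimes k}$:
$$\begin{aligned}&[h_j(m),x_{i,n}(t)]=nT_{ij}(m)\,t^m x_{i,n}(t),&&[h_i(m),e_j]=\delta_{m0}\,kT_{ij}\,e_j,\\
&e_j\,x_{i,n}(t)\,e_j^{-1}=\pm t^{-nT_{ij}}x_{i,n}(t),&&e_j\,x_i^-(t)\,e_j^{-1}=\pm t^{T_{ij}}x_i^-(t).\end{aligned}\tag{9}$$
They also give
$$x_{i,k}(t)=E_i(t)K_i(t),\qquad x_i^-(t)=E_i(t)^{-1}\,x_{i,k-1}(t)\,K_i(t)^{-1}.\tag{10}$$
For the second identity, note that in each tensor factor the map $A\mapsto E_i^{-1}AK_i^{-1}$ sends $X_i$ to $1$ and $1$ to $X_i^-$. On any vector each coefficient in (10) is a finite sum, because $K_i(t)^{\pm1}$ takes vectors to Laurent polynomials.

By (9), $e_j$ normalizes the algebra of operators by which $U(\hat{\mathfrak g})$ acts. So $e_jL$ is the submodule generated by $e_jv_0$. This vector is the constant term of $x_{j,k}(t)v_0$, so it lies in $W\subset L$. By irreducibility, $e_jL=L$.

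Let $M_N\subset L$ be the span of the vectors $e_\mu hw$, where $w$ is a coefficient of $\Phi_\lambda$ for any list $\lambda$ of total charge $\sum n_a\le N$. For $N<0$ this is $0$.

By (9), $M_N$ is stable under all $e_j^{\pm1}$ and $h_j(m)$, and the coefficients of $x_{i,n}(t)$ map $M_N$ into $M_{N+n}$. As $M_N$ is spanned by weight vectors, it is also stable under the coefficients of $E_i(t)^{\pm1}$ and $K_i(t)^{\pm1}$. So (10) has two consequences:

- The coefficients of $x_i^-(t)$ map $M_N$ into $M_{N+k-1}$. Hence $\bigcup_NM_N$ is a submodule containing $v_0$, and it equals $L$.
- The coefficients of $x_{i,k}(t)$ preserve $M_N$. Hence if $\lambda$ has total charge $N$ and contains a particle of charge $k$, then $e_\mu hv_{\lambda,\rho}\in M_{N-k}$.

The weight of a list determines its total charge. So by part (a), $M_N/M_{N-1}$ is spanned by the $e_\mu hv_{\lambda,\rho}$ with $\lambda$ of total charge $N$. Those containing a particle of charge $k$ vanish in this quotient. By induction on $N$, the vectors in (b) span $L$. ∎

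## 6. Characters and parafermions

*Proof of Corollary 2.* The coefficient of $t^c$ in $x_{i,n}(t)$ raises energy by $c+nT_{ii}/2$. Let $p_{i,n}$ be the number of particles $(i,n)$ in $\lambda$. By (3), $v_{\lambda,\rho}$ has weight $\beta(p)$ and energy
$$\sum_a\big(\tfrac12n_aT_{i_ai_a}+d_a+\rho_a\big)=B(p)+\sum_a\rho_a.$$
The sum of $q^{\sum\rho_a}$ over all riggings is $1/(q)_p$. This gives $\operatorname{ch}W$.

The operator $e_\mu$ takes weight $\beta$ and energy $N$ to weight $\beta+k\mu$ and energy $N+(\beta|\mu)+k(\mu|\mu)/2$. It therefore preserves the *reduced energy* $N-(\beta|\beta)/2k$. So $e_\mu v_{\lambda,\rho}$ has weight $\eta=\beta(p)+k\mu$ and energy $(\eta|\eta)/2k+D(p)+\sum\rho_a$. The monomials $h$ contribute $(q)_\infty^{-l}$. This gives $\operatorname{ch}L$. ∎

Let $\Omega\subset L$ be the *vacuum space*, the common kernel of the $h_i(m)$ with $m>0$. The standard theorem on Heisenberg modules [FLM, Theorem 1.7.3] says that multiplication $\mathbb C[h_i(-m)]\otimes\Omega\to L$ is bijective. Let $\pi:L\to\Omega$ be the projection along $\sum_{i,\,m>0} h_i(-m)L$. It commutes with the $e_\mu$.

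The *parafermionic space* is $\bigoplus_\eta\Omega_\eta$, where $\eta$ runs over representatives of $Q/kQ$. Each weight space $\Omega_{\eta+k\mu}$ is identified with $\Omega_\eta$ through $e_\mu$.

**Corollary 6.** *Let $\lambda$ run over the ordered lists with all charges less than $k$. The vectors $e_\mu\pi(v_{\lambda,\rho})$ form a basis of $\Omega$. The images of the $\pi(v_{\lambda,\rho})$ form a basis of the parafermionic space. Counted by reduced energy and by $\operatorname{wt}\lambda$, this basis has character*
$$\sum_{p\in\mathcal P'}\frac{q^{D(p)}y^{\beta(p)}}{(q)_p}.$$

*Proof.* The basis vectors of Theorem 1(b) with $h\ne1$ span $\ker\pi$. This proves the first claim. For each $\lambda$, exactly one $\mu$ makes $\operatorname{wt}\lambda+k\mu$ one of the chosen representatives, which proves the second. The reduced energies were computed above. ∎

These vectors are the usual $\mathcal Z$-operator monomials, whose generating series is $\prod_aE_{i_a}(t_a)^{-n_a/k}\,\Phi_\lambda$. Indeed, this series is killed by the $h_j(m)$ with $m>0$, by (9), and it is congruent to $\Phi_\lambda$ modulo $\ker\pi$. So it equals $\pi(\Phi_\lambda)$.

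## 7. Dictionary with [T]

In the notation of [T],
$$z=t^2,\qquad h_i(m)=2\alpha_i^{\hat\nu}(m/2),\qquad(\alpha|\beta)=2\langle\alpha_{(0)},\beta_{(0)}\rangle,$$
and our $q$ is $q^{1/2}$ there. The formula for $T_{ij}(m)$ comes from $\langle\alpha_i,\alpha_j\rangle=C_{ij}$ and $\langle\nu\alpha_i,\alpha_j\rangle=-\delta_{il}\delta_{jl}$ for $i,j\le l$.

The operators $e_\mu$ agree with those of [T] up to nonzero scalars. The operators (1) are the $Y^{\hat\nu}(\iota(e_{\pm\alpha_i}),z)$ up to nonzero scalars and powers of $t$. The mode $x^{\hat\nu}_{n\alpha_i}(m)$ is a nonzero multiple of the coefficient of $t^{-2m-nT_{ii}/2}$ in $x_{i,n}(t)$.

So $v_{\lambda,\rho}$ is a nonzero multiple of the quasi-particle monomial vector whose modes $m_a$ satisfy
$$d_a+\rho_a=-2m_a-\tfrac12n_aT_{i_ai_a}.$$
If $a$ is the $c$-th particle of colour $i$, then $d_a=(c-1)T_{ii}n_a-\sum_{b:\,i_b=i-1}\min(n_a,n_b)$. The conditions $\rho_a\in\mathbb Z$, $\rho_a\ge0$, and $\rho_a\le\rho_{a+1}$ within a block therefore read
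$$m_a\in\tfrac14T_{ii}n_a+\tfrac12\mathbb Z,$$
$$m_a\le-\tfrac14(2c-1)T_{ii}n_a+\tfrac12\sum_{b:\,i_b=i-1}\min(n_a,n_b),$$
$$m_{a+1}\le m_a-\tfrac12T_{ii}n_a\quad\text{within a block}.$$
These are the conditions (C1), (C2), (C3) of [T]. As in [BKP, OT] and in the character count of [T], modes are compared only between particles of equal colour and charge.

Theorem 1 is thus [T, Theorems 10 and 13], Corollary 2 is [T, Theorems 19 and 22], and Corollary 6 is [T, Theorems 14, 18 and 21]. Of the two descriptions of the parafermionic space in [T], we used the one by coset representatives, as in [BKP], because the $e_\mu$ commute only up to sign.

## References

- [AKS] E. Ardonne, R. Kedem, M. Stone, *Fermionic characters and arbitrary highest-weight integrable $\widehat{\mathfrak{sl}}_{r+1}$-modules*, arXiv:math/0504364.
- [BKP] M. Butorac, S. Kožić, M. Primc, *Parafermionic bases of standard modules for affine Lie algebras*, arXiv:2002.00435.
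- [BS] M. Butorac, C. Sadowski, *Combinatorial bases of principal subspaces of modules for twisted affine Lie algebras of type $A_{2l-1}^{(2)}$, $D_l^{(2)}$, $E_6^{(2)}$ and $D_4^{(3)}$*, New York J. Math. 25 (2019), 71–106.
- [CLM] C. Calinescu, J. Lepowsky, A. Milas, *Vertex-algebraic structure of principal subspaces of standard $A_2^{(2)}$-modules, I*, Internat. J. Math. 25 (2014), 1450063.
- [CMP] C. Calinescu, A. Milas, M. Penn, *Vertex algebraic structure of principal subspaces of basic $A_{2n}^{(2)}$-modules*, J. Pure Appl. Algebra 220 (2016), 1752–1784.
- [FJMMT] B. Feigin, M. Jimbo, T. Miwa, E. Mukhin, Y. Takeyama, *Fermionic formulas for $(k,3)$-admissible configurations*, Publ. RIMS 40 (2004).
- [FLM] I. Frenkel, J. Lepowsky, A. Meurman, *Vertex Operator Algebras and the Monster*, Academic Press, 1988.
- [FS] B. Feigin, A. Stoyanovsky, *Functional models for representations of current algebras and semi-infinite Schubert cells*, Funct. Anal. Appl. 28 (1994), 55–72.
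- [G1] G. Georgiev, *Combinatorial constructions of modules for infinite-dimensional Lie algebras, I. Principal subspace*, J. Pure Appl. Algebra 112 (1996), 247–286.
- [G2] G. Georgiev, *Combinatorial constructions of modules for infinite-dimensional Lie algebras, II. Parafermionic space*, arXiv:q-alg/9504024.
- [HKOTT] G. Hatayama, A. Kuniba, M. Okado, T. Takagi, Z. Tsuboi, *Paths, crystals and fermionic formulae*, in MathPhys Odyssey 2001, Birkhäuser, 2002, 205–272.
- [K] V. Kac, *Infinite Dimensional Lie Algebras*, 3rd ed., Cambridge University Press, 1990.
- [L] J. Lepowsky, *Calculus of twisted vertex operators*, Proc. Natl. Acad. Sci. USA 82 (1985), 8295–8299.
- [LP] J. Lepowsky, M. Primc, *Structure of the Standard Modules for the Affine Lie Algebra $A_1^{(1)}$*, Contemp. Math. 46, Amer. Math. Soc., 1985.
- [OT] M. Okado, R. Takenaka, *Parafermionic bases of standard modules for twisted affine Lie algebras of type $A_{2l-1}^{(2)}$, $D_{l+1}^{(2)}$, $E_6^{(2)}$ and $D_4^{(3)}$*, arXiv:2109.08892.
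- [P] M. Primc, *Vertex operator construction of standard modules for $A_n^{(1)}$*, Pacific J. Math. 162 (1994), 143–187.
- [T] R. Takenaka, *Vertex algebraic construction of modules for twisted affine Lie algebras of type $A_{2l}^{(2)}$*, arXiv:2205.05271.
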